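\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Well-Posedness of the Stochastic Chemotaxis System\\ with Noise of Arbitrary Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global existence and uniqueness for the parabolic--elliptic stochastic Keller--Segel system on a bounded domain of $\R^d$, $d\ge2$, with a locally Lipschitz noise coefficient that is subject to no growth condition. A logistic damping $-\mu u^2$ with $\mu>0$ and $\mu\ge\frac{d-2}{d-1}\chi$ suffices, and it yields a bound independent of the noise and of the initial value. In the plane, the damping can be weakened to an Osgood condition, or replaced by a noise that grows more slowly than $u^{3/2}$. For $d\ge3$ and noise of order $u^r$, $r<3/2$, we reach the deterministic threshold $\mu=\frac{d-2}{d}\chi$. The main tool is an It\^o inequality for the decreasing rearrangement of the solution, in which the It\^o correction is absent.
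\end{abstract}

\section{Introduction}

This paper is concerned with the global solvability of the stochastic system
\begin{equation}\label{main}
\left\{
\begin{array}{l}
du=\Delta u\,dt-\nabla\cdot(\chi u\nabla v)\,dt+g(u)\,dt+\sum_{i=1}^\infty\sigma_i(u)\,dW^i_t,\\[1mm]
0=\Delta v+u-v
\end{array}
\right.
\end{equation}
on $\cO\times(0,\infty)$, subject to
\[
\frac{\partial u}{\partial\boldsymbol n}=\frac{\partial v}{\partial\boldsymbol n}=0\ \text{ on }\partial\cO,\qquad u(0)=u_0 .
\]
Here $\cO\subset\R^d$, $d\ge2$, is a smooth bounded domain, $\chi>0$, and the $W^i$ are independent Brownian motions on a filtered probability space satisfying the usual conditions. The initial value $u_0\in C(\bar\cO)$ is deterministic and nonnegative. The unknown $u$ is the density of a population that produces a signal $v$ and moves up its gradient, as in the model of Keller and Segel \cite{KS}. The source $g$ accounts for birth and death, the basic example being $g(u)=u-\mu u^2$.

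Without noise, Tello and Winkler \cite{TW} showed that this source prevents blow-up if $\mu>\frac{d-2}{d}\chi$. For $d\ge 3$ the case of equality is treated in \cite{KaS,WX}. Liu, Wang and Zhou \cite{LWZ} constructed solutions that blow up for every $\mu<\chi/3$ in the model on $\R^3$ with $-\Delta v=u$ and $g(u)=-\mu u^2$. In the plane, less than quadratic damping is enough. Xiang \cite{X} allowed $-\mu u^2/\log^p(e+u)$ with $0<p<1$, and Le \cite{Le} reached $p=1$.

For stochastic Keller--Segel models, blow-up is studied in \cite{MST,MT} and local theory in critical spaces in \cite{CKPPS}. Our starting point is the theorem of Chen, Zhai and Zhang \cite[Theorem 2.1]{CZZ}: system \eqref{main} is globally well posed if $d=2$, $\mu>\chi/2$, and $\sigma=(\sigma_i)$ is globally Lipschitz with $\sigma(0)=0$. They also treat a noise depending on a norm of $u$; see \cite{WLH} for a fully parabolic analogue. Hausenblas, Jidjou Moghomye and Razafimandimby \cite{HJR} allow every $\mu>0$ in the planar fully parabolic system, with a bounded Lipschitz noise coefficient in the density equation. Chen and Zhang \cite{CZ} consider $g=0$ and the single noise $\sigma_0u^r\,dW$, $\sigma_0>0$. For \eqref{main} they obtain global solutions if $r>3/2$, if $r=3/2$ and $\sigma_0^2\ge2\chi$, or if $r=3/2$ and $d=2$. They have results for the fully parabolic system as well.

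Each of these global results restricts the size of the noise. An $L^p$ estimate needs an upper bound on $\sigma$, since the It\^o correction $\int u^{p-2}|\sigma(u)|^2dx$ has to be absorbed. Comparison with a scalar equation, as in \cite{CZ}, needs the noise to be strong when $\mu<\chi$. We show that neither restriction is necessary. For locally Lipschitz $\sigma$ with $\sigma(0)=0$, we prove global well-posedness in the following cases.
\begin{itemize}
\item $d\ge2$, $\mu>0$, $\mu\ge\frac{d-2}{d-1}\chi$, and $\sigma$ is arbitrary, for instance $\sigma_1(z)=e^z\sin z$.
\item $d=2$, $\sigma$ is arbitrary, and the damping is as weak as $u^2/(\log u\,\log\log u)$ for large $u$.
\item $d\ge3$, $\mu\ge\frac{d-2}{d}\chi$, and $|\sigma(z)|=O(z^r)$ at infinity with $r<3/2$.
\item $d=2$, there is no damping, and one component of the noise grows like $u^{3/2}/\sqrt{\log u}$.
\end{itemize}

The proofs use the Lorentz norms $\int_0^\infty|\{u>\lambda\}|^\alpha\,d\lambda$. The noise in \eqref{main} acts in the same way at all points where $u$ takes the same value, and as a result these norms have no It\^o correction. Rearrangement estimates go back to Talenti \cite{Ta} and were applied to deterministic chemotaxis by D\'iaz and Nagai \cite{DN}. Our bounds for the diffusion and aggregation terms follow their ideas. The way in which the correction vanishes is related to the argument of Yamada and Watanabe \cite{YW}. To our knowledge, the resulting inequality, Theorem \ref{ito}, is new.

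Section 2 states the results. The local solution is constructed in Section 3. Section 4 contains the It\^o inequality and the proofs for systems with damping. Section 5 deals with the case where the noise alone prevents blow-up.

\section{Statement of the Main Results}

We write $V=|\cO|$, $\|\cdot\|_q$ for the norm of $L^q(\cO)$, and $C_+$ for the cone of nonnegative functions in $C(\bar\cO)$. The norm and inner product of $\ell^2$ are denoted by $|\xi|$ and $\xi\cdot\eta$, and $\xi\cdot dW=\sum_i\xi_i\,dW^i$. Positive constants $c,C$ may change from line to line.

Let $A$ be the Neumann realization of $-\Delta$, and let $G=(1+A)^{-1}$. For a vector field $B\in L^2$, the divergence $\nabla\cdot B$ is the functional $\psi\mapsto-\int_\cO B\cdot\nabla\psi\,dx$ on $W^{1,2}(\cO)$. The semigroup $e^{-tA}$ preserves positivity. It is a strongly continuous contraction semigroup on $L^q(\cO)$ for $1\le q<\infty$, on $C(\bar\cO)$, and on $W^{1,2}(\cO)$ and its dual. The following estimates are consequences of \cite[Lemma 1.3]{Wi} and elliptic $L^q$ theory.

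\begin{lem}\label{semi}
Let $d<q<\infty$ and $0<t\le T$. Then $e^{-tA}$, $e^{-tA}\nabla\cdot$ and $\nabla G$ map $L^q$ into continuous functions on $\bar\cO$, and
\[
\|e^{-tA}f\|_\infty\le C_Tt^{-\frac d{2q}}\|f\|_q,\qquad
\|e^{-tA}\nabla\cdot B\|_\infty\le C_Tt^{-\frac12-\frac d{2q}}\|B\|_q,\qquad
\|\nabla Gf\|_\infty\le C\|f\|_q .
\]
\end{lem}

Since $G$ preserves positivity, for $w\in C_+$ and $0\le\psi\in W^{1,2}(\cO)$ we have
\begin{equation}\label{ell}
\int_\cO\nabla\psi\cdot\nabla Gw\,dx=\int_\cO\psi\,(w-Gw)\,dx\le\int_\cO\psi w\,dx .
\end{equation}

Our basic hypotheses are the following.
\begin{itemize}
\item[\bf(H-1)] The maps $g:[0,\infty)\to\R$ and $\sigma:[0,\infty)\to\ell^2$ are Lipschitz on bounded sets, $g(0)\ge0$, and $\sigma(0)=0$.
\item[\bf(H-2)] There are $c_1>0$ and $\mu\ge0$ such that $g(z)\le c_1(1+z)-\mu z^2$ for all $z\ge0$.
\end{itemize}

\begin{defn}
A global mild solution of \eqref{main} is a pair $(u,v)$, where $u$ is an adapted process with continuous paths in $C_+$, $v=Gu$, and almost surely, for all $t\ge0$,
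\begin{equation}\label{mild}
u(t)=e^{-tA}u_0+\int_0^te^{-(t-s)A}\big(g(u)-\nabla\cdot(\chi u\nabla v)\big)(s)\,ds+\int_0^te^{-(t-s)A}\sigma(u(s))\cdot dW_s .
\end{equation}
We call \eqref{main} \emph{globally well posed} if for every $u_0\in C_+$ such a solution exists and is unique up to indistinguishability.
\end{defn}

The first result places no condition on $\sigma$ beyond (H-1).

\begin{thm}\label{T1}
Let $d\ge2$, and let {\rm(H-1)} and {\rm(H-2)} hold with
\[
\mu>0\quad\text{and}\quad\mu\ge\frac{d-2}{d-1}\,\chi .
\]
Then \eqref{main} is globally well posed, and
\begin{equation}\label{univ}
\sup_{t_0\ge1}\ \E\int_{t_0}^{t_0+1}\|u(t)\|_\infty\,dt\le C,
\end{equation}
where $C$ depends only on $\cO,\chi,\mu$ and $c_1$.
\end{thm}

For $d=2$ this removes both the restriction $\mu>\chi/2$ and the global Lipschitz and growth assumptions from \cite[Theorem 2.1]{CZZ}.

To state weaker conditions on the damping, let $\mathcal H$ be the class of positive functions $h\in C^1([0,\infty))$ such that $h(z)$ and $z^2/h(z)$ are nondecreasing and
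\begin{equation}\label{osg}
\int_1^\infty\frac{dz}{z\,h(z)}=\infty .
\end{equation}
It contains all positive multiples of $1$, of $\log(e+z)$, and of $\log(e+z)\log\log(e^e+z)$.

\begin{thm}\label{T2}
Under {\rm(H-1)}, system \eqref{main} is globally well posed in each of the following cases.
\begin{itemize}
\item[\rm(i)] $d=2$, and for some $h\in\mathcal H$ and $c_1>0$,
\begin{equation}\label{sublog}
g(z)\le c_1(1+z)-\frac{z^2}{h(z)},\qquad z\ge0 .
\end{equation}
\item[\rm(ii)] $d\ge3$, and for some $\theta<2$ and $c_2>0$,
\begin{equation}\label{coer}
g(z)+\frac{d-2}{d}\,\chi z^2+\frac{d-2}{4}\,\frac{|\sigma(z)|^2}{z}\le c_2z^\theta,\qquad z\ge1 .
\end{equation}
\end{itemize}
\end{thm}

Under (H-2), condition \eqref{coer} holds at the critical value $\mu=\frac{d-2}d\chi$ if $|\sigma(z)|=O(z^r)$ at infinity for some $r<3/2$. It also holds if $\mu>\frac{d-2}d\chi+\frac{d-2}4\limsup_{z\to\infty}|\sigma(z)|^2/z^3$.

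Finally, we consider systems without damping, under a lower bound on the noise.
\begin{itemize}
\item[\bf(A-1)] There are $h\in\mathcal H$, $c_3>0$ and a unit vector $\eta\in\ell^2$ such that
\[
\eta\cdot\sigma(z)\ge\frac{z^{3/2}}{\sqrt{h(z)}}-c_3(1+z),\qquad z\ge0 .
\]
\end{itemize}

\begin{thm}\label{T3}
Let $d=2$. Assume {\rm(H-1)}, {\rm(A-1)}, and {\rm(H-2)} with $\mu=0$. Then \eqref{main} is globally well posed.
\end{thm}

The planar parabolic--elliptic existence results of \cite{CZ} are covered by constant $h$. Theorem \ref{T3} also admits $\sigma_1(z)=\sigma_0z^{3/2}/\sqrt{\log(e+z)}$ for any $\sigma_0>0$, with the other components restricted only by (H-1).

For $d\ge3$ and $\frac{d-2}d\chi\le\mu<\frac{d-2}{d-1}\chi$, we do not know whether a condition on the growth of $\sigma$ is needed. Our method uses that $\sigma$ does not depend on $x$ and that the signal equation is elliptic. We make no claim about the fully parabolic system or about norm-dependent noise.

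\section{Existence and Uniqueness of Local Solutions}

The local solution is obtained by truncation, as in \cite{CZZ,CZ}. We include the argument because our hypotheses are weaker. In this section $q>d+2$ is fixed.

\begin{lem}\label{conv}
Let $f$ be progressively measurable with values in $L^q(\cO;\ell^2)$, with $\E\int_0^T\|f\|_q^q\,ds<\infty$. Then $M(t)=\int_0^te^{-(t-s)A}f(s)\cdot dW_s$ has a version with continuous paths in $C(\bar\cO)$, and
\[
\E\sup_{s\le t}\|M(s)\|_\infty^q\le C_T\,\E\int_0^t\|f(s)\|_q^q\,ds,\qquad t\le T .
\]
\end{lem}

\begin{proof}
We use the factorization method \cite[Section 5.3]{DZ}. Choose $\beta\in(\frac{d+2}{2q},\frac12)$. Then
\[
M(t)=\frac{\sin\pi\beta}{\pi}\int_0^t(t-r)^{\beta-1}e^{-(t-r)A}Z(r)\,dr,\qquad
Z(r)=\int_0^r(r-s)^{-\beta}e^{-(r-s)A}f(s)\cdot dW_s .
\]
The Burkholder--Davis--Gundy inequality at each $x$, Minkowski's inequality and the bound $|e^{-tA}f|\le e^{-tA}|f|$ give
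\[
\E\|Z(r)\|_q^q\le C\,\E\Big(\int_0^r(r-s)^{-2\beta}\|f(s)\|_q^2\,ds\Big)^{q/2}.
\]
By Young's convolution inequality, $\E\int_0^t\|Z\|_q^q\,dr\le C_T\E\int_0^t\|f\|_q^q\,ds$. Since $t^{\beta-1-d/(2q)}$ belongs to $L^{q/(q-1)}(0,T)$, Lemma \ref{semi} and H\"older's inequality show that $Z\mapsto M$ is bounded from $L^q((0,t)\times\cO)$ to $C([0,t];C(\bar\cO))$, uniformly in $t\le T$.
\end{proof}

\begin{thm}\label{local}
Assume {\rm(H-1)} and let $u_0\in C_+$. There are bounded stopping times $\tau_m$, indexed by the integers $m>\|u_0\|_\infty$ and strictly increasing to a limit $\tau$, and a continuous adapted $C_+$-valued process $u$ on $[0,\tau)$, with the following properties. Here $v=Gu$.
\begin{itemize}
\item[\rm(i)] On $[0,\tau_m]$, equation \eqref{mild} holds and $u\le m$. Moreover, $\E\int_0^{\tau_m}\|\nabla u\|_2^2\,dt<\infty$.
\item[\rm(ii)] On $\{\tau<\infty\}$ we have $\sup_{t<\tau}\|u(t)\|_\infty=\infty$.
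\item[\rm(iii)] Every global mild solution with initial value $u_0$ agrees with $(u,v)$ on $[0,\tau)$.
\item[\rm(iv)] For every $F\in C^2([0,\infty))$, on $[0,\tau)$,
\begin{align}\label{itoF}
d\int_\cO F(u)\,dx={}&\int_\cO\Big\{F''(u)\Big(-|\nabla u|^2+\chi u\nabla u\cdot\nabla v+\tfrac12|\sigma(u)|^2\Big)+F'(u)g(u)\Big\}\,dx\,dt\nonumber\\
&+\Big(\int_\cO F'(u)\sigma(u)\,dx\Big)\cdot dW .
\end{align}
\end{itemize}
\end{thm}

\begin{proof}
\emph{The truncated equation.} Put $\pi_mw=(w\vee0)\wedge m$ and $B_m(w)=\chi(\pi_mw)\nabla G(\pi_mw)$, and consider
\begin{equation}\label{cut}
dw=\big(-Aw-\nabla\cdot B_m(w)+g(\pi_mw)\big)\,dt+\sigma(\pi_mw)\cdot dW,\qquad w(0)=u_0 .
\end{equation}
The maps $B_m(w)$, $g(\pi_mw)$ and $\sigma(\pi_mw)$ are bounded and globally Lipschitz in the supremum norm. Let $\Phi(w)$ be the right side of the mild form of \eqref{cut}. As $t^{-1/2-d/(2q)}\in L^{q/(q-1)}(0,T)$, Lemmas \ref{semi} and \ref{conv} show that $\Phi$ acts on the Banach space of continuous adapted $C(\bar\cO)$-valued processes with $\E\sup_{t\le T}\|w(t)\|_\infty^q<\infty$. They also give, for every stopping time $\varsigma$ and $t\le T$,
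\[
\E\sup_{s\le t\wedge\varsigma}\|\Phi(w_1)(s)-\Phi(w_2)(s)\|_\infty^q\le C_{m,T}\,\E\int_0^{t\wedge\varsigma}\|w_1(s)-w_2(s)\|_\infty^q\,ds .
\]
Hence an iterate of $\Phi$ is a contraction, and \eqref{cut} has a mild solution $u_m$ on $[0,\infty)$. By Gronwall's inequality, any continuous adapted solution of \eqref{cut} on $[0,\varsigma]$ equals $u_m$ there.

\emph{It\^o's formula.} Freeze the three bounded nonlinear terms at $u_m$. The resulting linear equation has a variational solution in $\mathcal V=L^2(\Omega\times(0,T);W^{1,2}(\cO))$; see \cite[Theorem 4.2.4]{LR}. Testing with the eigenfunctions of $A$ identifies this solution with $u_m$. Thus $du_m=b\,dt+f\cdot dW$, where $u_m\in\mathcal V$, $b\in\mathcal V^*$, and $f=\sigma(\pi_mu_m)$.

Let $F\in C^2(\R)$ have bounded second derivative. Apply the scalar It\^o formula to $F(e^{-\delta A}u_m(t,x))$ and integrate in $x$. As $\delta\to0$, we have $F'(e^{-\delta A}u_m)\to F'(u_m)$ in $\mathcal V$, $e^{-\delta A}b\to b$ in $\mathcal V^*$, and $e^{-\delta A}f\to f$ in $L^2$. In the limit,
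\begin{align}\label{itom}
d\int_\cO F(u_m)\,dx={}&\int_\cO\Big\{F''(u_m)\Big(-|\nabla u_m|^2+\nabla u_m\cdot B_m(u_m)+\tfrac12|f|^2\Big)+F'(u_m)g(\pi_mu_m)\Big\}dx\,dt\nonumber\\
&+\Big(\int_\cO F'(u_m)f\,dx\Big)\cdot dW .
\end{align}

\emph{Nonnegativity.} Choose $F$ convex and nonnegative, vanishing exactly on $[0,\infty)$. Where $u_m\ge0$, both $F'(u_m)$ and $F''(u_m)$ vanish. Where $u_m<0$, we have $B_m(u_m)=0$, $f=0$ and $F'(u_m)g(0)\le0$. So \eqref{itom} gives $\int_\cO F(u_m(t))\,dx\le0$, that is, $u_m\ge0$.

\emph{Removal of the truncation.} Set $\tau_m=m\wedge\inf\{t:\|u_m(t)\|_\infty\ge m\}$. On $[0,\tau_m]$ the process $u_m$ solves \eqref{mild}, and also \eqref{cut} with $m+1$ in place of $m$. Hence $u_{m+1}=u_m$ there and $\tau_{m+1}>\tau_m$. Defining $u=u_m$ on $[0,\tau_m]$ gives (i) and (ii). A global mild solution solves \eqref{cut} until its supremum reaches $m$, which gives (iii). To obtain (iv), extend $F|_{[0,m]}$ to $\R$ with bounded second derivative and use \eqref{itom}.
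\end{proof}

Global well-posedness is thus reduced to showing that $\tau=\infty$ almost surely.

\section{Global Existence}

From now on $u,v,\tau_m,\tau$ are as in Theorem \ref{local}, and $U(t)=\|u(t)\|_\infty$. We assume (H-1), and (H-2) with some $\mu\ge0$. This covers all three theorems, since \eqref{sublog} and \eqref{coer} each imply (H-2) with $\mu=0$.

For a continuous adapted process $Y$ on $[0,\tau)$, the notation
\[
dY\le b\,dt+\xi\cdot dW
\]
means that $b,\xi$ are progressively measurable, that $\int_0^{\tau_m}(|b|+|\xi|^2)\,dt<\infty$ for every $m$, and that $Y-\int_0^\cdot b\,dt-\int_0^\cdot\xi\cdot dW$ is nonincreasing, almost surely. Such a process is a semimartingale on each $[0,\tau_m]$. We will repeatedly use the following standard fact.

\begin{lem}\label{gron}
Let $Y\ge0$ have a deterministic initial value, and suppose that
\[
dY\le\big(r(1+Y)-b\big)\,dt+\xi\cdot dW
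\]
with progressively measurable $r,b\ge0$. If $T>0$ and $\int_0^{T\wedge\tau}r\,dt<\infty$ a.s., then
\[
\sup_{t<T\wedge\tau}Y(t)+\int_0^{T\wedge\tau}\big(b+|\xi|^2\big)\,dt<\infty\quad\text{a.s.}
\]
\end{lem}

\begin{proof}
Let $\Gamma(t)=\exp(-\int_0^tr\,ds)$. For $t<T\wedge\tau$ the product rule gives
\[
0\le\Gamma(t)(1+Y(t))+\int_0^t\Gamma b\,ds\le L(t):=1+Y(0)+\int_0^t\Gamma\xi\cdot dW .
\]
For $R>L(0)$, let $\varsigma_R$ be the first time at which $L$ reaches $R$. Stopped at $T\wedge\tau_m\wedge\varsigma_R$, the process $L$ is a martingale with values in $[0,R]$. Therefore
\[
\mathbb P(\varsigma_R<T\wedge\tau_m)\le\frac{L(0)}R,\qquad
\E\int_0^{T\wedge\tau_m\wedge\varsigma_R}\Gamma^2|\xi|^2\,dt\le R^2 .
\]
Letting $m\to\infty$ and then $R\to\infty$ shows that $\sup_{t<T\wedge\tau}L(t)$ and $\int_0^{T\wedge\tau}\Gamma^2|\xi|^2dt$ are a.s.\ finite. The claim follows because $\inf_{t<T\wedge\tau}\Gamma(t)>0$ a.s.
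\end{proof}

\subsection{An It\^o Inequality for the Rearrangement}

Suppressing the time variable, define for $\lambda\in\R$ and $0\le s<V$
\[
a(\lambda)=|\{x\in\cO:u(x)>\lambda\}|,\qquad u^*(s)=\inf\{\lambda\ge0:a(\lambda)\le s\},\qquad k(s)=\int_0^su^*(y)\,dy .
\]
The decreasing rearrangement $u^*$ is right-continuous and has the same distribution as $u$. We have $u^*(0)=U$, $k(s)\le Us$, and
\begin{equation}\label{inv}
u^*(s)>\lambda\iff s<a(\lambda).
\end{equation}
If $\phi$ is nondecreasing and absolutely continuous with $\phi(0)=0$, then \eqref{inv} and Fubini's theorem give
\begin{equation}\label{cake}
N_\phi:=\int_0^U\phi(a)\,d\lambda=\int_0^V\phi'u^*\,ds,\qquad
2\int_0^U\lambda\,\phi(a)\,d\lambda=\int_0^V\phi'\,(u^*)^2\,ds .
\end{equation}
If $0\le f\le1$ and $s=\int_\cO f\,dx<V$, then, with $\lambda=u^*(s)$,
\begin{equation}\label{bath}
\int_\cO fu\,dx\le\lambda s+\int_\cO(u-\lambda)_+\,dx=k(s).
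\end{equation}
The map $u\mapsto u^*$ is $1$-Lipschitz in the supremum norm, and $a$ is lower semicontinuous in $(u,\lambda)$. So $N_\phi$ is continuous in time, and all integrands below are progressively measurable.

By the Sobolev inequality there is $c_0=c_0(\cO)>0$ such that
\begin{equation}\label{sob}
c_0\|f\|_{d/(d-1)}^2\le\|\nabla f\|_1^2+\|f\|_1^2,\qquad f\in W^{1,1}(\cO).
\end{equation}
We put $P(y)=(c_0y^{2-2/d}-y^2)_+$.

\begin{thm}\label{ito}
Let $\phi\in C^2([0,V])$ be nondecreasing and concave, with $\phi(0)=0$. Then
\begin{align}\label{key}
dN_\phi\le{}&\Big\{-\int_0^U|\phi''(a)|P(a)\,d\lambda+\chi\int_0^V|\phi''|\,u^*k\,ds+\int_0^V\phi'g(u^*)\,ds\Big\}\,dt\nonumber\\
&+\Big(\int_0^V\phi'\sigma(u^*)\,ds\Big)\cdot dW .
\end{align}
\end{thm}

\begin{proof}
We work on $[0,\tau_m]$, where $0\le u\le m$. Let $L_m$ be a Lipschitz constant of $g$ and $\sigma$ on $[0,m]$. Integrals in $\lambda$ without limits are over $[-1,m+1]$.

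\emph{Step 1. Smoothing the level sets.} Let $\rho$ be a smooth probability density on $\R$ that is positive exactly on $(-1,1)$. For $0<\eps<1$, put $\rho_\eps(z)=\eps^{-1}\rho(z/\eps)$ and $H_\eps(z)=\int_{-\infty}^z\rho_\eps(y)\,dy$. Define
\[
a_\eps(\lambda)=\int_\cO H_\eps(u-\lambda)\,dx,\qquad [f](\lambda)=\int_\cO\rho_\eps(u-\lambda)f\,dx,
\]
where $f$ is integrable, with real or $\ell^2$ values. Note that $\partial_\lambda a_\eps=-[1]$, that $a_\eps(-1)=V$ and $a_\eps(m+1)=0$, and that $[f]$ vanishes at $\lambda=-1$ and $\lambda=m+1$. In particular, for every bounded Borel function $\Psi$,
\begin{equation}\label{cov}
\int\Psi(a_\eps)\,[1]\,d\lambda=\int_0^V\Psi(s)\,ds .
\end{equation}

Let $S=-|\nabla u|^2+\chi u\nabla u\cdot\nabla v+\frac12|\sigma(u)|^2$. Formula \eqref{itoF} with $F=H_\eps(\cdot-\lambda)$ reads
\[
da_\eps=\big(-\partial_\lambda[S]+[g(u)]\big)\,dt+[\sigma(u)]\cdot dW .
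\]
We apply the scalar It\^o formula to $\phi(a_\eps)$ and integrate in $\lambda$. The ordinary and stochastic Fubini theorems apply, since the drift is bounded by $C_{\eps,m}(1+\|\nabla u\|_2^2)$ and the noise coefficient is bounded. Integration by parts gives
\[
-\int\phi'(a_\eps)\,\partial_\lambda[S]\,d\lambda=\int|\phi''(a_\eps)|\,[1]\,[S]\,d\lambda .
\]
Consequently,
\begin{equation}\label{epsid}
d\int\phi(a_\eps)\,d\lambda=(-I_1+I_2+I_3+I_4)\,dt+\xi_\eps\cdot dW,
\end{equation}
where
\begin{align*}
I_1&=\int|\phi''(a_\eps)|\,[1]\,[|\nabla u|^2]\,d\lambda,
&I_2&=\chi\int|\phi''(a_\eps)|\,[1]\,[u\nabla u\cdot\nabla v]\,d\lambda,\\
I_3&=\int\phi'(a_\eps)\,[g(u)]\,d\lambda,
&I_4&=\frac12\int|\phi''(a_\eps)|\Big([1]\,[|\sigma(u)|^2]-\big|[\sigma(u)]\big|^2\Big)d\lambda,
\end{align*}
and $\xi_\eps=\int\phi'(a_\eps)[\sigma(u)]\,d\lambda$.

\emph{Step 2. The It\^o correction.} The expression in parentheses in $I_4$ equals
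\[
\frac12\int_\cO\int_\cO\rho_\eps(u(x)-\lambda)\,\rho_\eps(u(y)-\lambda)\,|\sigma(u(x))-\sigma(u(y))|^2\,dx\,dy .
\]
The integrand vanishes unless $|u(x)-u(y)|<2\eps$, so this is at most $2L_m^2\eps^2[1]^2$. Since $[1]\le V\|\rho\|_\infty/\eps$ and $\int[1]\,d\lambda=V$,
\begin{equation}\label{I4}
0\le I_4\le\|\phi''\|_\infty\|\rho\|_\infty V^2L_m^2\,\eps .
\end{equation}

\emph{Step 3. The source and the noise.} If $[1](\lambda)=0$, then $[f](\lambda)=0$ for every $f$. If $[1](\lambda)>0$, the set $\{|u-\lambda|<\eps\}$ has positive measure, and $0<H_\eps(u-\lambda)<1$ on it. Hence $a(\lambda+\eps)<a_\eps(\lambda)<a(\lambda-\eps)$, and \eqref{inv} yields
\begin{equation}\label{close}
|u^*(a_\eps(\lambda))-\lambda|\le\eps .
\end{equation}
Thus $|u(x)-u^*(a_\eps(\lambda))|\le2\eps$ wherever $\rho_\eps(u(x)-\lambda)\ne0$. Together with \eqref{cov}, this gives
\begin{equation}\label{I3}
\Big|I_3-\int_0^V\phi'g(u^*)\,ds\Big|+\Big|\xi_\eps-\int_0^V\phi'\sigma(u^*)\,ds\Big|\le4L_m\phi(V)\,\eps .
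\end{equation}

\emph{Step 4. The aggregation.} Let $[1](\lambda)>0$, so that $\lambda+\eps>0$. For $z\ge0$, the function $K(z)=\int_0^zy\rho_\eps(y-\lambda)\,dy$ satisfies $0\le K(z)\le(\lambda+\eps)H_\eps(z-\lambda)$. By \eqref{ell}, \eqref{bath} and \eqref{close},
\[
[u\nabla u\cdot\nabla v]=\int_\cO\nabla K(u)\cdot\nabla v\,dx\le(\lambda+\eps)\int_\cO H_\eps(u-\lambda)\,u\,dx\le\big(u^*(a_\eps)+2\eps\big)\,k(a_\eps).
\]
It follows from \eqref{cov} that
\begin{equation}\label{I2}
I_2\le\chi\int_0^V|\phi''|\,(u^*+2\eps)\,k\,ds .
\end{equation}

\emph{Step 5. The diffusion.} By the Cauchy--Schwarz inequality and \eqref{sob},
\[
[1]\,[|\nabla u|^2]\ge[|\nabla u|]^2=\|\nabla H_\eps(u-\lambda)\|_1^2\ge P_\eps(\lambda):=\big(c_0\|H_\eps(u-\lambda)\|_{d/(d-1)}^2-a_\eps^2\big)_+ .
\]
Hence
\begin{equation}\label{I1}
I_1\ge\int_0^U|\phi''(a_\eps)|\,P_\eps\,d\lambda .
\end{equation}

\emph{Step 6. The limit.} At each time, $|\{u=\lambda\}|=0$ for all but countably many $\lambda$. For such $\lambda$ we have $a_\eps\to a$ and $P_\eps\to P(a)$ as $\eps\to0$, with deterministic bounds. In particular, $\int\phi(a_\eps)\,d\lambda\to\phi(V)+N_\phi$. By \eqref{I3} and Doob's inequality, along a sequence $\eps\to0$ the stochastic integrals in \eqref{epsid} converge a.s., uniformly on $[0,\tau_m]$, to the one in \eqref{key}. Now integrate \eqref{epsid} between any two times in $[0,\tau_m]$, insert \eqref{I4}, \eqref{I3}, \eqref{I2} and \eqref{I1}, and apply dominated convergence.
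\end{proof}

The Lipschitz constant $L_m$ has disappeared from \eqref{key}. This is why $\sigma$ may grow arbitrarily fast.

\subsection{A Priori Estimates}

The first consequence is a differential form of the scalar comparison of Chen and Zhang \cite{CZ}.

\begin{lem}\label{sup}
We have
\begin{equation}\label{dU}
dU\le\big(\chi U^2+g(U)\big)\,dt+\sigma(U)\cdot dW .
\end{equation}
If $\int_0^{T\wedge\tau}U\,dt<\infty$ a.s.\ for every $T>0$, then $\tau=\infty$ a.s.
\end{lem}

\begin{proof}
Take $\phi_n(s)=1-e^{-ns}$ in \eqref{key} and drop the diffusion term. Since $u^*k\le U^2s$, the aggregation term is at most $\chi U^2\int_0^\infty n^2se^{-ns}ds=\chi U^2$. As $n\to\infty$, we have $N_{\phi_n}\to U$. The right-continuity of $u^*$ at $0$ gives $\int_0^V\phi_n'g(u^*)\,ds\to g(U)$ and $\int_0^V\phi_n'\sigma(u^*)\,ds\to\sigma(U)$, boundedly on $[0,\tau_m]$. Passing to the limit as in Step 6 proves \eqref{dU}.

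The drift in \eqref{dU} is at most $(\chi U+c_1)(1+U)$. Under the integrability assumption, Lemma \ref{gron} gives $\sup_{t<T\wedge\tau}U(t)<\infty$ a.s. By Theorem \ref{local}(ii), $\tau>T$ a.s.
\end{proof}

For $0<\alpha<1$, set
\[
N_\alpha=\int_0^Ua^\alpha\,d\lambda,\qquad D_\alpha=\int_0^Ua^{\alpha-\frac2d}\,d\lambda,\qquad Q_\alpha=2\int_0^U\lambda\,a^\alpha\,d\lambda .
\]
Here $a(\lambda)>0$ for $\lambda<U$. Up to a constant factor, $N_\alpha$ is the norm of $u$ in the Lorentz space $L^{1/\alpha,1}(\cO)$. Since $a\le V$,
\begin{equation}\label{DU}
D_\alpha\ge V^{\alpha-\frac2d}\,U\qquad\text{if }\alpha\le\tfrac2d .
\end{equation}
We also write $N_1=\int_0^Ua\,d\lambda=\|u\|_1$. Formula \eqref{itoF} with $F(z)=z$ gives
\begin{equation}\label{mass}
dN_1=\int_\cO g(u)\,dx\,dt+\xi_1\cdot dW,\qquad\xi_1=\int_\cO\sigma(u)\,dx .
\end{equation}

\begin{lem}\label{lor}
Let $0<\alpha<1$, $\nu_\alpha=c_0\alpha(1-\alpha)$ and $\chi_\alpha=\frac{2-2\alpha}{2-\alpha}\chi$. Then
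\begin{equation}\label{dN}
dN_\alpha\le\big\{-\nu_\alpha D_\alpha+(\chi_\alpha-\mu)Q_\alpha+C(1+N_\alpha)\big\}\,dt+\xi_\alpha\cdot dW,
\end{equation}
where $C$ depends only on $c_1$ and $V$, and $\xi_\alpha$ is bounded by a constant on each $[0,\tau_m]$.
\end{lem}

\begin{proof}
Apply \eqref{key} to $\phi_\delta(s)=(s+\delta)^\alpha-\delta^\alpha$ and let $\delta\downarrow0$. Then $N_{\phi_\delta}\to N_\alpha$. Since $\phi_\delta'\to\alpha s^{\alpha-1}$ in $L^1(0,V)$, the noise and source coefficients converge uniformly on $[0,\tau_m]$. Their limits are $\xi_\alpha=\alpha\int_0^Vs^{\alpha-1}\sigma(u^*)\,ds$ and
\[
\alpha\int_0^Vs^{\alpha-1}g(u^*)\,ds\le c_1(V^\alpha+N_\alpha)-\mu Q_\alpha,
\]
where we used (H-2) and \eqref{cake}.

Next, $|\phi_\delta''|$ increases to $\alpha(1-\alpha)s^{\alpha-2}$. So the aggregation term is at most $\chi\alpha(1-\alpha)J$, where $J=\int_0^Vs^{\alpha-2}u^*k\,ds<\infty$. We estimate $J$ as in the proof of Hardy's inequality. Since $u^*k=\frac12(k^2)'$ a.e.\ and $k(s)\le Us$,
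\[
J=\frac12V^{\alpha-2}k(V)^2+\frac{2-\alpha}2\int_0^Vs^{\alpha-3}k^2\,ds .
\]
By the Cauchy--Schwarz inequality and \eqref{cake},
\[
J^2\le\int_0^Vs^{\alpha-3}k^2\,ds\int_0^Vs^{\alpha-1}(u^*)^2\,ds\le\frac{2J}{2-\alpha}\cdot\frac{Q_\alpha}\alpha .
\]
Hence $\chi\alpha(1-\alpha)J\le\chi_\alpha Q_\alpha$.

Finally, $\int_0^U|\phi_\delta''(a)|P(a)\,d\lambda$ increases to
\[
\alpha(1-\alpha)\int_0^Ua^{\alpha-2}P(a)\,d\lambda\ge\nu_\alpha D_\alpha-N_\alpha .
\]
We pass to the limit in the time integral of this term by monotone convergence. All other terms stay finite, so $\int_0^{\tau_m}D_\alpha\,dt<\infty$ a.s., and \eqref{dN} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $d\ge3$, take $\alpha=2/d$, so that $\chi_\alpha=\frac{d-2}{d-1}\chi\le\mu$. If $d=2$, take $\alpha\in(0,1)$ so close to $1$ that $\chi_\alpha\le\mu$. In both cases \eqref{dN} and \eqref{DU} give
\begin{equation}\label{dN2}
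dN_\alpha\le\big\{C(1+N_\alpha)-cU\big\}\,dt+\xi_\alpha\cdot dW .
\end{equation}
Throughout this proof, $c$ and $C$ depend only on $\cO,\chi,\mu,c_1$. Lemma \ref{gron} yields $\int_0^{T\wedge\tau}U\,dt<\infty$ a.s.\ for every $T$. By Lemma \ref{sup}, $\tau=\infty$ a.s.

It remains to prove \eqref{univ}. Put $Y=N_\alpha+N_1$, $\xi=\xi_\alpha+\xi_1$ and $\gamma=\frac2{2-\alpha}\in(1,2)$. The drift in \eqref{mass} is at most $c_1(V+N_1)-\mu N_1^2/V$. Adding \eqref{dN2},
\[
dY\le\big\{C(1+Y)-c(U+N_1^2)\big\}\,dt+\xi\cdot dW .
\]
H\"older's inequality gives $N_\alpha\le U^{1-\alpha}N_1^\alpha$. Since $\gamma(1-\alpha)+\gamma\alpha/2=1$, we get $N_\alpha^\gamma\le U+N_1^2$, and so $Y^\gamma\le C(1+U+N_1^2)$. Absorbing the term linear in $Y$, we arrive at
\[
dY\le\big(C-cU-cY^\gamma\big)\,dt+\xi\cdot dW .
\]
Fix $t_0\ge1$, and let $\zeta(t)=(t-t_0+1)_+$ and $n=\gamma/(\gamma-1)$. As $(n-1)\gamma=n$, Young's inequality gives $n\zeta^{n-1}Y\le c\zeta^nY^\gamma+C$. Hence, on $[0,t_0+1]$,
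\[
d(\zeta^nY)\le\big(C\,\mathbf 1_{\{t>t_0-1\}}-c\,\zeta^nU\big)\,dt+\zeta^n\xi\cdot dW .
\]
Now $\zeta(0)=0$, and $\xi$ is bounded on $[0,\tau_m]$. Taking expectations,
\[
c\,\E\int_0^{(t_0+1)\wedge\tau_m}\zeta^nU\,dt\le2C .
\]
Let $m\to\infty$ and use that $\zeta\ge1$ on $[t_0,t_0+1]$.
\end{proof}

\subsection{Weaker Damping}

When the damping cannot absorb $Q_\alpha$, the diffusion still absorbs the part of it that comes from small level sets. Let $\kappa=\nu_{1/d}/(4\chi)$, and define
\[
\Lambda=\sup\big\{\lambda>0:\ \lambda\,a(\lambda)^{2/d}>\kappa\big\},\qquad\sup\emptyset=0 .
\]
Clearly $\Lambda\le U$. As $a$ is right-continuous, the supremum may be taken over rational $\lambda$, so $\Lambda$ is progressively measurable. Letting $\lambda$ increase to $\Lambda$ within the defining set, we find
\begin{equation}\label{conc}
|\{u\ge\Lambda\}|\ge(\kappa/\Lambda)^{d/2}\qquad\text{whenever }\Lambda>0 .
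\end{equation}
The following continuation criterion holds in every dimension $d\ge2$ and for every $\sigma$ satisfying (H-1).

\begin{prop}\label{crit}
Let $h\in\mathcal H$. If $\int_0^{T\wedge\tau}\Lambda/h(\Lambda)\,dt<\infty$ a.s.\ for every $T>0$, then $\tau=\infty$ a.s.
\end{prop}

\begin{proof}
Take $\alpha=1/d$. For $\Lambda<\lambda<U$ we have $\lambda a^\alpha\le\kappa a^{\alpha-2/d}$. Splitting the integral $Q_\alpha$ at $\Lambda$ gives
\[
(\chi_\alpha-\mu)Q_\alpha\le\chi Q_\alpha\le2\chi\Lambda N_\alpha+2\chi\kappa D_\alpha=2\chi\Lambda N_\alpha+\tfrac12\nu_\alpha D_\alpha .
\]
By \eqref{dN} and \eqref{DU},
\begin{equation}\label{dN3}
dN_\alpha\le\big\{C(1+\Lambda)(1+N_\alpha)-cU\big\}\,dt+\xi_\alpha\cdot dW .
\end{equation}
By \eqref{conc}, $a(\lambda)^{1/d}\ge(\kappa/\Lambda)^{1/2}$ for $0\le\lambda<\Lambda$. Hence $N_\alpha\ge(\kappa\Lambda)^{1/2}$, that is,
\begin{equation}\label{LN}
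\Lambda\le N_\alpha^2/\kappa .
\end{equation}
Define
\[
\Theta(y)=\int_0^y\frac{dz}{(1+z)\,h(z^2/\kappa)} .
\]
This function is $C^2$, increasing and concave, and it tends to infinity by \eqref{osg}. It\^o's formula, \eqref{dN3}, \eqref{LN} and the monotonicity of $h$ give
\[
d\Theta(N_\alpha)\le C\Big(\frac1{h(0)}+\frac\Lambda{h(\Lambda)}\Big)\,dt+\Theta'(N_\alpha)\,\xi_\alpha\cdot dW .
\]
By Lemma \ref{gron}, $\Theta(N_\alpha)$ is a.s.\ bounded on $[0,T\wedge\tau)$. The same is then true of $N_\alpha$ and, by \eqref{LN}, of $\Lambda$. We may now apply Lemma \ref{gron} to \eqref{dN3}, which gives $\int_0^{T\wedge\tau}U\,dt<\infty$ a.s. Lemma \ref{sup} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\,(i)]
By \eqref{mass}, \eqref{sublog} and Lemma \ref{gron},
\[
\int_0^{T\wedge\tau}\int_\cO\frac{u^2}{h(u)}\,dx\,dt<\infty\quad\text{a.s.}
\]
Since $z^2/h(z)$ is nondecreasing, \eqref{conc} with $d=2$ gives
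\[
\int_\cO\frac{u^2}{h(u)}\,dx\ge\frac{\Lambda^2}{h(\Lambda)}\,|\{u\ge\Lambda\}|\ge\kappa\,\frac\Lambda{h(\Lambda)} .
\]
So Proposition \ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\,(ii)]
We combine Proposition \ref{crit} with the $L^p$ testing used in the deterministic theory \cite{TW,KaS,WX}. Increasing $\theta$, we may assume that $\theta=1+\gamma$ with $\frac2d<\gamma<1$. Put $w=1+u$, let $1<p\le d/2$, and take $F(z)=(1+z)^p$ in \eqref{itoF}. The function $K(z)=\int_0^zy(1+y)^{p-2}dy$ satisfies $0\le K(z)\le(1+z)^p/p$. So \eqref{ell} gives
\[
\chi p(p-1)\int_\cO w^{p-2}u\nabla u\cdot\nabla v\,dx=\chi p(p-1)\int_\cO\nabla K(u)\cdot\nabla v\,dx\le\chi(p-1)\int_\cO w^{p+1}\,dx .
\]
We have $\frac{p-1}p=\frac{d-2}d-(\frac1p-\frac2d)$, $\frac{p-1}2\le\frac{d-2}4$ and $w^2\le u^2+2w$. Using \eqref{coer} where $u\ge1$, and the local boundedness of $g$ and $\sigma$ elsewhere, we obtain
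\[
g(u)+\frac{p-1}p\,\chi w^2+\frac{p-1}2\,\frac{|\sigma(u)|^2}w\le Cw^{1+\gamma}-\Big(\frac1p-\frac2d\Big)\chi w^2 .
\]
Therefore, with $\xi=p\int_\cO w^{p-1}\sigma(u)\,dx$,
\begin{equation}\label{Lp}
d\|w\|_p^p\le\Big\{-\frac{4(p-1)}p\|\nabla w^{p/2}\|_2^2+\int_\cO\Big(Cw^{p+\gamma}-\Big(1-\frac{2p}d\Big)\chi w^{p+1}\Big)dx\Big\}\,dt+\xi\cdot dW .
\end{equation}

Choose $q\in(\frac{\gamma d}2,\frac d2)$; then $q>1$. For $p=q$, the drift in \eqref{Lp} is bounded above by a constant. By Lemma \ref{gron},
\begin{equation}\label{Lq}
\sup_{t<T\wedge\tau}\|w(t)\|_q<\infty\quad\text{a.s.}
\end{equation}

Now let $p=d/2$, $f=w^{d/4}$ and $\beta=\frac{\gamma d}{2q}<1$. By H\"older's inequality and the embedding $W^{1,2}(\cO)\hookrightarrow L^{2d/(d-2)}(\cO)$,
\[
\int_\cO w^{p+\gamma}\,dx\le\|w\|_q^\gamma\,\|f\|_{2q/(q-\gamma)}^2\le C\|w\|_q^\gamma\,\|f\|_{W^{1,2}}^{2\beta}\,\|f\|_2^{2(1-\beta)} .
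\]
Young's inequality turns \eqref{Lp} into
\[
d\|f\|_2^2\le\Big\{C\big(1+\|w\|_q^{\gamma/(1-\beta)}\big)\|f\|_2^2-c\|f\|_{W^{1,2}}^2\Big\}\,dt+\xi\cdot dW .
\]
In view of \eqref{Lq}, Lemma \ref{gron} gives $\int_0^{T\wedge\tau}\|f\|_{W^{1,2}}^2\,dt<\infty$ a.s. Finally, by \eqref{conc},
\[
C\|f\|_{W^{1,2}}^2\ge\|f\|_{2d/(d-2)}^2\ge\Lambda^{d/2}\,|\{u\ge\Lambda\}|^{(d-2)/d}\ge\kappa^{(d-2)/2}\Lambda .
\]
So Proposition \ref{crit} applies with $h=1$.
\end{proof}

\section{The Case of Nonlinear Noise without Damping}

Here the time integrability required by Proposition \ref{crit} comes from the quadratic variation of the mass. This idea is taken from Chen and Zhang \cite{CZ}, who used it for the noise $\sigma_0u^{3/2}\,dW$. Proposition \ref{crit} allows us to go below that growth rate and to dispense with an upper bound on $\sigma$.

\begin{lem}\label{qv}
Under the assumptions of Theorem \ref{T3}, for every $T>0$,
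\[
\int_0^{T\wedge\tau}\Big(\int_\cO\frac{u^{3/2}}{\sqrt{h(u)}}\,dx\Big)^2dt<\infty\quad\text{a.s.}
\]
\end{lem}

\begin{proof}
The drift in \eqref{mass} is at most $c_1(V+N_1)$. By Lemma \ref{gron}, both $\sup_{t<T\wedge\tau}N_1(t)$ and $\int_0^{T\wedge\tau}|\xi_1|^2\,dt$ are a.s.\ finite. The claim follows because (A-1) gives
\[
\int_\cO\frac{u^{3/2}}{\sqrt{h(u)}}\,dx\le\eta\cdot\xi_1+c_3(V+N_1)\le|\xi_1|+c_3(V+N_1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The function $z^3/h(z)$ is nondecreasing. Hence \eqref{conc} with $d=2$ gives
\[
\Big(\int_\cO\frac{u^{3/2}}{\sqrt{h(u)}}\,dx\Big)^2\ge\frac{\Lambda^3}{h(\Lambda)}\,|\{u\ge\Lambda\}|^2\ge\kappa^2\,\frac\Lambda{h(\Lambda)} .
\]
By Lemma \ref{qv} and Proposition \ref{crit}, $\tau=\infty$ almost surely. Uniqueness follows from Theorem \ref{local}(iii).
\end{proof}

\end{document}
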